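# A short proof of uniqueness and exponential convergence for Ricci-flat ends of linear volume growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yan and Zhu proved that a noncollapsed Ricci-flat manifold with linear volume growth, a local $L^{n/2}$ curvature bound and one integrable limiting cross section converges exponentially to a unique cylinder. We give a short proof of this theorem, including the optimal rate. We construct a harmonic coordinate on the end and prove one inequality for its Hessian by a blow-up argument. Taken in $L^1$, this inequality gives uniqueness. Taken in $L^2$, it gives exponential decay.

## 1. Introduction

Let $(M^n,g)$ be complete, connected and noncompact. It is *noncollapsed* if $\inf_x\operatorname{vol}B_1(x)>0$. It has *linear volume growth* if $\limsup_{R\to\infty}\operatorname{vol}B_R(x_0)/R<\infty$. An *asymptotic limit* is a pointed Gromov–Hausdorff limit of $(M,g,x_i)$ with $x_i\to\infty$.

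A closed Ricci-flat manifold $(N,g_N)$ is *integrable* if every smooth $h$ with $D\mathrm{Ric}_{g_N}(h)=0$ is the initial velocity of a smooth curve of Ricci-flat metrics through $g_N$. We write $\Delta_L$ for the Lichnerowicz Laplacian, and TT for trace-free and divergence-free. On a half-cylinder with metric $\bar g=dr^2+g_N$, the notation $h=O(e^{-\alpha r})$ means that $|\bar\nabla^kh|\le C_ke^{-\alpha r}$ for large $r$ and **every** $k\ge0$.

**Theorem.** *Let $(M^n,g)$ be complete, Ricci-flat and noncollapsed, with linear volume growth and one end. Assume that*

- **(R1)** $\sup_x\int_{B_1(x)}|\mathrm{Rm}|^{n/2}<\infty$;
- **(R2)** *some asymptotic limit is $(\mathbb R\times N,\bar g)$ with $N$ integrable.*

*Then the following hold.*

**(i)** *Every asymptotic limit is isometric to $\mathbb R\times N$. There are a compact set $K$ and a diffeomorphism $\Phi:(R,\infty)\times N\to M\setminus K$ with $\Phi^*g-\bar g=O(e^{-\alpha r})$ for some $\alpha>0$.*

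**(ii)** *Let $\beta$ be the square root of the least positive eigenvalue of $\Delta_L$ on TT tensors of $N$. Then $\Phi$ can be chosen so that*
$$\Phi^*g=\bar g+e^{-\beta r}v+O(e^{-\beta' r}),$$
*where $\beta'>\beta$, $v$ is TT and $\Delta_Lv=\beta^2v$. If $v\neq0$, no choice of $\Phi$ gives a rate greater than $\beta$. If there is no positive TT eigenvalue, every rate can be achieved.*

### Previous results

This is Theorem A of Yan and Zhu [YZ1], with the optimal rate in the precise form of their Section 4.4. The least positive eigenvalue of $\Delta_L$ on all symmetric tensors is at most $\beta^2$, so the rate defined by that eigenvalue is also achieved.

To my knowledge, [YZ1] contains the only previous proof. It has three stages:

1. It constructs local constant mean curvature (CMC) foliations and glues them along the end.
2. It places the leaf metrics in an Ebin slice and proves a continuation theorem for this gauge.
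3. It splits the leaf metrics into Ricci-flat, negative and positive parts, and proves coupled nonlinear estimates for these parts, the lapse and the shift.

The sequel [YZ2] uses a Łojasiewicz–Simon inequality in place of integrability. It assumes the existence of a harmonic function asymptotic to a Busemann function, and its conclusion is a polynomial rate. The corresponding results for cones are due to Cheeger–Tian [CT] and Colding–Minicozzi [CM].

### What is new

The contribution is the proof, which needs none of the three stages above. We study the Hessian $T$ of a harmonic function. This tensor measures the deviation from a product, and it satisfies the *linear* equation $\Delta_LT=0$ with no gauge condition. There are three lemmas.

- Lemma 1 constructs the harmonic function. Noncollapsing bounds its gradient, and its level sets foliate the end.
- Lemma 2 extracts what is needed from integrability, without a slice theorem.
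- Lemma 3 is the only decay estimate needed for (i). If it failed, a rescaling of $T$ would converge to a nonzero field on the whole cylinder with only zero and negative modes. The Gauss equation excludes such a field by a sign.

Several ideas are borrowed. The monotone quantity $\int_{\{u=s\}}|\nabla u|^3$ is taken from [YZ2], which follows [C, CM]. The use of the Gauss equation and the second variation of total scalar curvature to control nonpositive modes is from [YZ1]. Comparison with Jacobi fields under integrability goes back to [AA, CT]. The analyticity argument in Lemma 2 is classical (compare [K, YZ1]), and the rate-improving iteration of Section 7 is as in [CT, YZ1]. No result of [YZ1] or [YZ2] is used.

## 2. Standard facts

The first two facts are also the starting point of [YZ1].

**(F1)** ([S]; [Z, Theorem 1.2, Lemma 2.3, Proposition 3.5].) Let $M$ be complete and noncollapsed, with $\mathrm{Ric}\ge0$, linear volume growth and one end. Then every asymptotic limit is a metric product $\mathbb R\times X$ with $X$ compact. The Busemann function $b=\lim_{s\to\infty}(s-\operatorname{dist}(\cdot,\sigma(s)))$ of a ray $\sigma$ has compact sublevel sets. Its level sets have diameter in $M$ at most some constant $D$.

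**(F2)** ([A1, A2]; [CC, Section 7].) A pointed limit of complete Ricci-flat $n$-manifolds that are uniformly noncollapsed and satisfy (R1) uniformly is a smooth Riemannian $n$-manifold outside a discrete set. If the limit is smooth everywhere, the convergence is smooth.

By (F1), the singular set of an asymptotic limit of our $M$ is invariant under translations. Being discrete, it is empty. So every sequence $x_i\to\infty$ has a subsequence for which there are a closed connected manifold $X$, numbers $R_i\to\infty$ and embeddings
$$\Phi_i:(-R_i,R_i)\times X\to M,\qquad x_i\in\Phi_i(\{0\}\times X),\qquad \Phi_i^*g\to dr^2+g_X\ \text{ in }C^\infty_{\rm loc}.\tag{1}$$
In particular, $M$ has bounded geometry to all orders. This is the only use of (R1).

**(F3)** Suppose $\mathrm{Ric}\ge0$. A positive harmonic function $u$ on $B_2(x)$ satisfies $|\nabla u|(x)\le C_nu(x)$ [CY]. A nonnegative subharmonic function $f$ on $B_2(x)$ satisfies $f(x)\le C_n(\operatorname{vol}B_1(x))^{-1}\int_{B_1(x)}f$ [LS].

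**(F4)** ([B, Chapters 1 and 12].) We write $\Delta=\operatorname{div}\nabla$ on functions, $\delta=-\operatorname{div}$, and $\Delta_L=\nabla^*\nabla-2\mathring R$. On a Ricci-flat manifold, the operators $d$, $\operatorname{tr}$, $\delta$ and $\delta^*$ intertwine $-\Delta$, the Hodge Laplacian and $\Delta_L$. Hence a harmonic function $u$ satisfies $\Delta_L\nabla^2u=0$. It also satisfies Bochner's formula $\Delta|\nabla u|^2=2|\nabla^2u|^2$. Finally,
$$2D\mathrm{Ric}=\Delta_L-2\delta^*\mathcal B,\qquad \mathcal B:=\delta+\tfrac12d\operatorname{tr}.$$

We also use an elementary Liouville property.

**(L)** Let $\mathcal D$ be $-\Delta$ or $\Delta_L$ on a closed connected manifold $X$. If $S(r)$ solves $S''=\mathcal DS$ for all $r\in\mathbb R$ and grows at most polynomially, then $S(r)$ is orthogonal to every positive eigenspace of $\mathcal D$. Indeed, for $\lambda>0$ the equation $y''=\lambda y$ has no nonzero solution of polynomial growth on $\mathbb R$. In particular, a harmonic function of polynomial growth on $\mathbb R\times X$ has the form $cr+c'$.

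## 3. A harmonic coordinate on the end

**Lemma 1.** *There is a harmonic function $t$, defined outside a compact set and tending to $+\infty$ at infinity, with the following properties. Put $w=|\nabla t|$, $\nu=\nabla t/w$, $T=\nabla^2t$ and $\Sigma_s=\{t=s\}$.*

**(a)** *For $s\ge0$, the set $\Sigma_s$ is a closed connected hypersurface on which $w>0$. At infinity, $w\to1$ and $|T|\to0$.*

**(b)** *After passing to a subsequence, the embeddings (1) can be chosen so that $\Phi_i(\{r\}\times X)=\Sigma_{t(x_i)+r}$.*

**(c)** *The function $E(s):=\int_{\{t\ge s\}}|T|^2$ satisfies*
$$E(s)=-\int_{\Sigma_s}T(\nabla t,\nu),\qquad \int_0^\infty E(s)\,ds<\infty.$$

*Proof.* **Step 1: a harmonic function with bounded gradient.** Fix a small closed geodesic ball $B$, a point $q\notin B$, and an exhaustion of $M$ by smooth bounded domains $\Omega_j$. Let $u_j$ be harmonic on $\Omega_j\setminus B$, zero on $\partial B$ and constant on $\partial\Omega_j$, normalized by $u_j(q)=1$. By the Harnack inequality, the maximum principle and Schauder estimates, a subsequence converges smoothly on compact subsets of $M\setminus\operatorname{int}B$. The limit $u$ is harmonic, positive outside $B$ and zero on $\partial B$. Its flux $m=\int_{\partial B}|\nabla u|$ is positive by Hopf's lemma.

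Every regular level set of $u_j$ carries the same flux $m_j$, and $m_j\to m$. The coarea formula therefore gives $\int_U|\nabla u_j|^2\le m_j\operatorname{osc}_Uu_j$ for open $U\subset\Omega_j\setminus B$. Pass to the limit and apply (F3) to the subharmonic function $|\nabla u|^2$. By noncollapsing, whenever $\operatorname{dist}(x,B)\ge2$,
$$|\nabla u|^2(x)\le C\int_{B_1(x)}|\nabla u|^2\le Cm\operatorname{osc}_{B_1(x)}u\le 2Cm\sup_{B_1(x)}|\nabla u|.$$
Thus $\mu(\varrho)=\sup\{|\nabla u|(x):\operatorname{dist}(x,B)\le\varrho\}$ satisfies $\mu(\varrho)^2\le C_0\,\mu(\varrho+1)$ for some constant $C_0$. Iterating,
$$\mu(\varrho+k)/C_0\ge(\mu(\varrho)/C_0)^{2^k}.$$
The gradient estimate in (F3) allows $u$, and hence $\mu$, to grow at most exponentially. So $|\nabla u|\le C_0$.

**Step 2: the level sets.** Consider a sequence as in (1). A subsequence of $u\circ\Phi_i-u(x_i)$ converges smoothly to a Lipschitz harmonic function on $\mathbb R\times X$. By (L), the limit is $cr$.

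To see that $c\ne0$, test $\Delta u=0$ against $\chi_i=\min\{1,(b(x_i)+1-b)_+\}$. By (F1), this $1$-Lipschitz function has compact support and equals $1$ near $B$ for large $i$. Since $b(\sigma(s))=s$, its gradient is supported in $B_{2D+2}(x_i)$. Hence
$$0<m=-\int_{M\setminus B}\langle\nabla\chi_i,\nabla u\rangle\le\int_{B_{2D+2}(x_i)}|\nabla u|.$$
So $c\neq0$, and after reflecting $r$ we may assume $c>0$.

The sequence was arbitrary. Therefore $u$ is unbounded, and at infinity $|\nabla^2u|\to0$ and $\liminf|\nabla u|>0$. By the maximum principle, $\max_{\{b=s\}}u\to\infty$. For large $s$ the oscillation of $u$ on $\{b=s\}$ is at most $C_0D$, so $u\to\infty$ at infinity.

For large $s_0$, the flow of $\nabla u/|\nabla u|^2$ now identifies $\{u\ge s_0\}$ with $[s_0,\infty)\times\{u=s_0\}$. These level sets are compact, and they are connected because $M$ has one end.

The maps $(r,y)\mapsto\big(c^{-1}(u\circ\Phi_i(r,y)-u(x_i)),\,y\big)$ converge smoothly to the identity. Precompose $\Phi_i$ with their inverses, letting $R_i\to\infty$ more slowly if necessary. Then $u\circ\Phi_i=u(x_i)+cr$. The image of each slice is open and closed in a level set, so it is the whole level set.

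**Step 3: monotonicity.** For $s\ge s_0$ put $F(s)=\int_{\{u=s\}}|\nabla u|^3$. Since $\int_{\{u=s\}}|\nabla u|=m$, the function $F$ is bounded. Apply the divergence theorem to $|\nabla u|^2\nabla u$ and to $\nabla|\nabla u|^2$. This gives
$$F'(s)=2\int_{\{u=s\}}\nabla^2u\Big(\nabla u,\frac{\nabla u}{|\nabla u|}\Big),\qquad F'(s_2)-F'(s_1)=2\int_{\{s_1\le u\le s_2\}}|\nabla^2u|^2.$$
So $F$ is convex and bounded. Hence $F$ decreases to a limit $F(\infty)$ and $F'\to0$. It follows that $-F'(s)=2\int_{\{u\ge s\}}|\nabla^2u|^2$, and this function of $s$ is integrable.

Along the sequence in Step 2 we have $F(u(x_i))/m\to c^2$. Thus $c=\sqrt{F(\infty)/m}$ is independent of the sequence, and $t=(u-s_0)/c$ has all the stated properties. ∎

Use the flow of $\nabla t/w^2$ to identify $\{t\ge0\}$ with $[0,\infty)\times\Sigma_0$. In these coordinates,
$$g=w^{-2}dt^2+\gamma_t,\qquad \mathcal L_{\partial_t}g=2w^{-2}T+d(w^{-2})\otimes dt+dt\otimes d(w^{-2}),\qquad d(w^2)=2T(\nabla t,\cdot).\tag{2}$$
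Define
$$a(s)=\max_{\Sigma_s}|T|,\qquad \theta(s)=d_{GH}\big((\Sigma_s,\gamma_s),(N,g_N)\big).$$
Then $a\to0$ by (a), and $\liminf_{s\to\infty}\theta(s)=0$ by (b) and (R2).

By (b), the volumes and intrinsic diameters of the $\Sigma_s$ are bounded. By (2), we have $|\partial_s\gamma_s|\le Ca(s)$. So distances in $\Sigma_s$ change at rate at most $Ca(s)$, and
$$|\theta(s')-\theta(s)|\le C\int_s^{s'}a\qquad(0\le s\le s').\tag{3}$$
Since $\Delta_LT=0$ and $M$ has bounded geometry, interior estimates for linear elliptic systems bound each derivative of $T$ by its local $L^1$ norm. Therefore
$$\max_{\Sigma_s}|\nabla^kT|\le C_k\int_{s-1}^{s+1}a\qquad(s\ge1,\ k\ge0).\tag{4}$$

## 4. A consequence of integrability

Let $G$ be the Green operator of $\Delta_L$ on $N$. It is zero on the kernel and is multiplication by $1/\lambda$ on the eigenspace with eigenvalue $\lambda\neq0$. By (F4), it preserves TT tensors. Write $\mathcal R(\gamma)=\int_N\mathrm{scal}_\gamma\,dV_\gamma$.

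**Lemma 2.** *Let $(N,g_N)$ be integrable. Suppose that $\gamma_i\to g_N$ and $\varepsilon_i^{-1}\mathrm{Ric}(\gamma_i)\to\rho$ smoothly, where $0<\varepsilon_i\to0$ and $\operatorname{tr}\rho=0$. Then*
$$\varepsilon_i^{-2}\,\mathcal R(\gamma_i)\to-\langle G\rho,\rho\rangle_{L^2}.$$

*Proof.* We find Ricci-flat metrics within $O(\varepsilon_i)$ of $\gamma_i$ and expand $\mathcal R$ around them.

The operator $P=2D\mathrm{Ric}_{g_N}=\Delta_L-2\delta^*\mathcal B$ commutes with $\Delta_L$, and hence with $G$. It vanishes on $\ker\Delta_L$: for $h$ in this kernel, $\mathcal Bh$ is a harmonic one-form, hence parallel. Therefore $G\Delta_LP=P$. The linearized Bianchi identity $\mathcal BP=0$ gives $P^2=\Delta_LP$. So $\Pi=GP$ satisfies
$$\Pi^2=\Pi,\qquad \Delta_L\Pi=P.$$
Fix $k>n+2$ and work in the Sobolev space $H^k$ of symmetric tensors. There $\Pi$ is a bounded projection with kernel $\mathcal K=\ker P$. Smooth tensors are dense in $\mathcal K=(1-\Pi)H^k$, because $\Pi$ preserves smoothness.

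The map $\mathrm{Ric}:H^k\to H^{k-2}$ is analytic near $g_N$, being polynomial in the inverse metric and the first two derivatives of the metric. Hence
$$\Psi(h)=(1-\Pi)h+2\Pi G\,\mathrm{Ric}(g_N+h)$$
is analytic near $0\in H^k$. Its derivative at $0$ is $1-\Pi+\Pi^2=1$, so it has an analytic local inverse.

We claim that $Q(z):=\mathrm{Ric}(g_N+\Psi^{-1}z)$ vanishes for all small $z\in\mathcal K$. If not, let $Q_d$ be the first nonzero homogeneous term of its Taylor series on $\mathcal K$, of degree $d$. For smooth $z\in\mathcal K$, integrability gives Ricci-flat metrics $g_N+h_s$ with $h_s=sz+o(s)$. Then $\Psi(h_s)=(1-\Pi)h_s=sz+o(s)$ lies in $\mathcal K$, and
$$0=Q(\Psi(h_s))=s^dQ_d(z)+o(s^d).$$
So $Q_d$ vanishes on a dense subset of $\mathcal K$, a contradiction.

Put $z_i=(1-\Pi)(\gamma_i-g_N)$. For large $i$, the $H^k$ metric $\hat\gamma_i=g_N+\Psi^{-1}z_i$ is Ricci-flat by the claim. Moreover $\hat\gamma_i\to g_N$, and
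$$\frac{\gamma_i-\hat\gamma_i}{\varepsilon_i}=\frac{\Psi^{-1}\big(z_i+2\Pi G\,\mathrm{Ric}(\gamma_i)\big)-\Psi^{-1}(z_i)}{\varepsilon_i}\longrightarrow\xi:=2\Pi G\rho\quad\text{in }H^k.$$
The Bianchi identity for $\gamma_i$ gives $\mathcal B\rho=0$ in the limit, so $\rho$ is TT. Since $P=\Delta_L$ on TT tensors, $\xi=2G\rho$.

The first variation of $\mathcal R$ is $D\mathcal R_\gamma(h)=-\int\langle\mathrm{Ric}_\gamma-\frac12\mathrm{scal}_\gamma\,\gamma,h\rangle\,dV_\gamma$. Thus $\mathcal R$ and $D\mathcal R$ vanish at $\hat\gamma_i$, and Taylor's formula gives
$$\varepsilon_i^{-2}\mathcal R(\gamma_i)\to\tfrac12D^2\mathcal R_{g_N}(\xi,\xi)=-\tfrac14\langle\Delta_L\xi,\xi\rangle_{L^2}=-\langle G\rho,\rho\rangle_{L^2}.\qquad∎$$

## 5. The key inequality

Let $\kappa(r)=\dfrac1{2\pi(1+r^2)}$, so that $\int_{\mathbb R}\kappa=\frac12$.

**Lemma 3.** *There is $\ell\ge1$ such that, whenever $s\ge\ell$ and $\theta(s)\le1/\ell$,*
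$$a(s)\le\int_{-\ell}^{\ell}\kappa(r)\,a(s+r)\,dr+\ell\,E(s).$$

*Proof.* Otherwise there are $s_i\ge i$ with $\theta(s_i)\le1/i$ and
$$\varepsilon_i:=a(s_i)>\int_{-i}^i\kappa(r)\,a(s_i+r)\,dr+i\,E(s_i).\tag{5}$$
Note that $0<\varepsilon_i\to0$. Choose $x_i\in\Sigma_{s_i}$ and pull everything back by the embeddings of Lemma 1(b). Since $\theta(s_i)\to0$, the limiting cross section is isometric to $N$, and we identify it with $N$.

By (4) and (5), we have $|\nabla^kT|\le C_k(1+r^2)\varepsilon_i$ on $\Sigma_{s_i+r}$ for $|r|\le i-1$. So a subsequence of $T/\varepsilon_i$ converges in $C^\infty_{\rm loc}$ to a symmetric tensor $S$ on $\mathbb R\times N$ with
$$\Delta_L^{\bar g}S=0,\qquad\operatorname{tr}S=0,\qquad|S|\le C(1+r^2),\qquad\max_{\{r=0\}}|S|=1.$$

**The normal components of $S$ vanish.** Put $f_i=(w^2-w^2(x_i))/(2\varepsilon_i)$. Then
$$df_i=T(\nabla t,\cdot)/\varepsilon_i\to S(\partial_r,\cdot),\qquad \Delta f_i=|T|^2/\varepsilon_i\to0$$
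locally smoothly. So $S(\partial_r,\cdot)$ is the differential of a harmonic function of polynomial growth. By (L), it equals $c\,dr$ for a constant $c$. Lemma 1(c) and (5) give
$$c\operatorname{vol}(N)=-\lim E(s_i)/\varepsilon_i=0.$$

Thus $S$ is a family $S(r)$ of trace-free tensors on $N$ with $S''=\Delta_LS$ and $S(0)\ne0$. By (L), $S'(0)$ is orthogonal to all positive eigenspaces of $\Delta_L$. Hence
$$\langle GS'(0),S'(0)\rangle_{L^2}\le0.\tag{6}$$

**The Gauss equation gives the opposite sign.** A level set has second fundamental form $A=w^{-1}T|_{T\Sigma}$ and mean curvature $H=\operatorname{tr}A$. The Ricci identity reads
$$(\nabla_\nu T)(Y,Z)-(\nabla_YT)(\nu,Z)=w\langle\mathrm{Rm}(\nu,Y)\nu,Z\rangle.$$
Since $g$ is Ricci-flat, the Gauss equation therefore gives, for $Y,Z$ tangent to the level set,
$$\begin{aligned}\mathrm{Ric}_\gamma(Y,Z)&=w^{-1}\big[(\nabla_\nu T)(Y,Z)-(\nabla_YT)(\nu,Z)\big]+(HA-A^2)(Y,Z),\\ \mathrm{scal}_\gamma&=H^2-|A|^2.\end{aligned}$$
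On $\Sigma_{s_i}$, divide the first identity by $\varepsilon_i$ and the second by $\varepsilon_i^2$. In the limit $(\bar\nabla_YS)(\partial_r,Z)=0$, because $\partial_r$ is parallel and $S(\partial_r,\cdot)=0$. So, smoothly on $N$,
$$\varepsilon_i^{-1}\mathrm{Ric}(\gamma_{s_i})\to S'(0),\qquad \varepsilon_i^{-2}\,\mathrm{scal}_{\gamma_{s_i}}\to-|S(0)|^2.$$
Lemma 2 now yields
$$\langle GS'(0),S'(0)\rangle_{L^2}=\|S(0)\|_{L^2}^2>0,$$
which contradicts (6). ∎

## 6. Proof of part (i)

Suppose that $\theta\le1/\ell$ on $[s,s']\subset[\ell,\infty)$. Lemma 3 and Minkowski's inequality give, for $p=1,2$,
$$\|a\|_{L^p(s,s')}\le\tfrac12\|a\|_{L^p(s-\ell,\,s'+\ell)}+\ell\,\|E\|_{L^p(s,\infty)}.\tag{7}$$

**Uniqueness.** Take $p=1$ and absorb $\frac12\int_s^{s'}a$ into the left side:
$$\int_s^{s'}a\le\omega(s):=2\ell\Big(\sup_{[s-\ell,\infty)}a+\int_s^\infty E\Big).\tag{8}$$
The bound is independent of $s'$, and $\omega(s)\to0$ by Lemma 1.

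Let $0<\eta\le1/\ell$. Since $\liminf\theta=0$, we can choose $s\ge\ell$ with $\theta(s)+C\omega(s)<\eta$, where $C$ is the constant in (3). If $s'>s$ were the first time with $\theta(s')=\eta$, then (3) and (8) would give $\theta(s')<\eta$. So $\theta<\eta$ on $[s,\infty)$.

Hence $\theta\to0$. By Lemma 1(b), every asymptotic limit is isometric to $\mathbb R\times N$.

**Exponential decay.** For large $s$ we may now let $s'\to\infty$ in (7) and (8). The function $a$ is bounded and integrable, so $y(s)=\|a\|_{L^2(s,\infty)}$ is finite. The coarea formula gives $E(s)\le Cy(s)^2$. Since $E$ is nonincreasing and integrable,
$$\|E\|_{L^2(s,\infty)}^2\le E(s)\int_s^\infty E=o(1)\,y(s)^2.$$
For large $s$, (7) with $p=2$ therefore gives $y(s)\le\frac12y(s-\ell)+\frac14y(s)$, that is,
$$y(s)\le\tfrac23\,y(s-\ell).$$
So $y(s)\le Ce^{-\alpha s}$ with $\alpha=\ell^{-1}\log\frac32$. By (4), we get $|\nabla^kT|\le C_ke^{-\alpha t}$ for every $k$. By (2), the same bounds hold for $\mathcal L_{\partial_t}g$.

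It remains to integrate. Let $g_s$ be the pullback of $g$ to $[0,1]\times\Sigma_0$ under translation by $s$. We have shown that
$$|\nabla_{g_s}^k\partial_sg_s|_{g_s}\le C_ke^{-\alpha s}.$$
The case $k=0$ makes the metrics $g_s$ uniformly equivalent. Work in a fixed finite atlas, and suppose that the derivatives of $g_s$ of order less than $k$ are bounded. Writing out the covariant derivatives gives
$$|\partial_s\partial^kg_s|\le C_ke^{-\alpha s}\big(1+|\partial^kg_s|\big).$$
By Gronwall's inequality, $\partial^kg_s$ is bounded, and hence converges at rate $e^{-\alpha s}$.

Since $w\to1$, induction on $k$ gives $g=dt^2+\gamma_\infty+O(e^{-\alpha t})$ for a smooth metric $\gamma_\infty$ on $\Sigma_0$. Since $\theta\to0$, the manifold $(\Sigma_0,\gamma_\infty)$ is isometric to $(N,g_N)$. This proves (i). ∎

## 7. Proof of part (ii)

Suppose that $h=\Phi^*g-\bar g=O(e^{-\alpha r})$ for some $\alpha>0$. We show that $\Phi$ can be modified so that
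$$\Phi^*g=\bar g+\sum_{0<\lambda<4\alpha^2}e^{-\sqrt\lambda\,r}v_\lambda+O(e^{-3\alpha r/2}),\tag{9}$$
where the sum is finite, each $v_\lambda$ is TT, and $\Delta_Lv_\lambda=\lambda v_\lambda$.

Granting this, we can replace $\alpha$ by $\min\{3\alpha/2,\beta\}$. After finitely many steps $\alpha=\beta$, and one more application of (9) gives the expansion in (ii). If there is no positive TT eigenvalue, the sum is empty and the iteration reaches any prescribed rate.

**Removing the normal components.** Put
$$\varphi=\tfrac12\int_r^\infty h(\partial_r,\partial_r),\qquad \zeta=\int_r^\infty\big(h(\partial_r,\cdot)|_{TN}+d_N\varphi\big),\qquad W=\varphi\,\partial_r+\zeta^\sharp.$$
Then $W=O(e^{-\alpha r})$, and $q=h+\mathcal L_W\bar g$ satisfies $q(\partial_r,\cdot)=0$. Cut $W$ off near $r=R$ and precompose $\Phi$ with its time-one flow. Taylor's formula along the flow gives
$$\Phi^*g=dr^2+g_N+q(r)+O(e^{-2\alpha r}),\qquad q=O(e^{-\alpha r}).$$
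The normal, mixed and tangential components of $\mathrm{Ric}(\Phi^*g)=0$ now say, respectively, that
$$(\operatorname{tr}q)'',\qquad(\delta q+d\operatorname{tr}q)',\qquad q''-Pq$$
are $O(e^{-2\alpha r})$. Here $\operatorname{tr}$, $\delta$, $d$ and $P$ are the operators of $N$.

Integrating the first two from infinity shows that $\operatorname{tr}q$ and $\delta q$ are $O(e^{-2\alpha r})$. By the elliptic estimate for the standard decomposition of a symmetric tensor into TT, pure trace and Lie derivative parts, $q$ differs from its TT part by $O(e^{-2\alpha r})$. So we may assume that $q$ is TT, and then
$$q''-\Delta_Lq=f=O(e^{-2\alpha r}).$$

**Solving the linear equation.** There are finitely many eigenvalues $\lambda<4\alpha^2$. For each of them, the component equation $q_\lambda''-\lambda q_\lambda=f_\lambda$ has the particular solution
$$\int_r^\infty\frac{\sinh(\sqrt\lambda\,(s-r))}{\sqrt\lambda}\,f_\lambda(s)\,ds=O(e^{-2\alpha r}).$$
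The kernel means $s-r$ if $\lambda=0$, and the corresponding sine if $\lambda<0$. The difference between $q_\lambda$ and this solution is a decaying homogeneous solution. It is zero if $\lambda\le0$, and has the form $e^{-\sqrt\lambda r}v_\lambda$ if $\lambda>0$.

On the remaining eigenspaces, $\Lambda=\sqrt{\Delta_L}\ge2\alpha$. Denote the components there by $q_*$ and $f_*$, and fix $r_0>R$. Since $q_*$ decays, for $r\ge r_0$ we have
$$q_*(r)=e^{-(r-r_0)\Lambda}v_*-\tfrac12\int_{r_0}^\infty\Lambda^{-1}e^{-|r-s|\Lambda}f_*(s)\,ds$$
with $v_*$ smooth. For large $r$, this is at most $C_k\,re^{-2\alpha r}$ in each $H^k(N)$. The same argument applies to every $r$-derivative of $q_*$. This proves (9).

**Sharpness.** Suppose that $v\neq0$ and that another chart has rate $\tilde\beta>\beta$. Its radial coordinate $\tilde r$ tends to infinity along the end, with $|\nabla\tilde r|\to1$ and $|\nabla^2\tilde r|\le Ce^{-\tilde\beta\tilde r}$.

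In the chart $\Phi$, translates of $\tilde r$ subconverge, modulo constants, to functions on $\mathbb R\times N$ with parallel unit gradient. These are $\pm r$. The sign is eventually constant by continuity, and it is positive because $\tilde r\to\infty$. Thus $|d\tilde r-dr|\to0$ and $\tilde r/r\to1$, so $|\nabla^2\tilde r|=o(e^{-\beta r})$.

On the other hand, computing the Christoffel symbols from the expansion in (ii) gives
$$\nabla^2\tilde r\,|_{TN}=\nabla_N^2\tilde r-\tfrac\beta2e^{-\beta r}v+o(e^{-\beta r}).$$
Pair this with $v$ in $L^2(N)$. The term $\nabla_N^2\tilde r$ drops out because $\delta v=0$. We obtain $\|v\|_{L^2}^2=o(1)$, a contradiction. This proves (ii). ∎
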